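# A Short Proof that the BCS Configuration Minimizes the Effective Potential of the Many-Electron System

Claude

*Autonomous unpublished manuscript*

**Abstract:** Lehmann showed that the real part of the effective potential of the many-electron system with attractive delta interaction takes its global minimum exactly at the BCS mean field configurations. We derive this in a few lines from $\log x\le x-1$ and the BCS equation, with no hypothesis on the dispersion relation. His refined lower bound is obtained separately from Bessel's inequality, with the momentum cutoff treated exactly.

## I. Introduction and Results

This note concerns the effective potential that remains when the fermions of a many-electron system with attractive delta interaction are integrated out. As a function of the Fourier modes of the pairing field, it is

$$V(\phi)=\sum_q|\phi_q|^2-\log\det\begin{bmatrix}Id&\frac{ig}{\sqrt\kappa}\,C\phi^*\\[2pt] \frac{ig}{\sqrt\kappa}\,\bar C\phi&Id\end{bmatrix}.\tag{1}$$

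Here $\lambda=g^2>0$ is the coupling, $\beta$ is the inverse temperature, $L^d$ is the volume and $\kappa=\beta L^d$. The matrix $C$ is diagonal with entries $1/a_k$, where $a_k=ik_0-e_{\mathbf k}$ and the real number $e_{\mathbf k}$ is the single particle energy minus the chemical potential. In the determinant, $\phi$ stands for the matrix $(\phi_{k-p})_{k,p}$. The indices $k,p$ belong to a finite nonempty set

$$M\subset\Gamma:=\tfrac{\pi}{\beta}(2\mathbb Z+1)\times\left(\tfrac{2\pi}{L}\mathbb Z\right)^d,\tag{2}$$

for instance the set given by $|e_{\mathbf k}|\le1$ and $|k_0|\le\nu$, as in [1]. The variables $\phi_q\in\mathbb C$ are indexed by $Q=\{k-p\mid k,p\in M\}$, and we put $\phi_q=0$ for $q\notin Q$. We write $\|\phi\|^2=\frac1\kappa\sum_q|\phi_q|^2$ and use the convention $\log0=-\infty$.

For a constant field $\phi_q=\delta_{q,0}\sqrt\kappa\,\rho\,e^{i\theta}$, the matrix in (1) splits into $2\times2$ blocks, and $V$ equals

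$$V_{\rm BCS}(\rho)=\kappa\rho^2-\sum_{k\in M}\log\Bigl[1+\frac{\lambda\rho^2}{|a_k|^2}\Bigr].\tag{3}$$

The BCS equation is

$$\frac\lambda\kappa\sum_{k\in M}\frac1{|a_k|^2+\lambda r_0^2}=1.\tag{4}$$

Its left side decreases strictly to zero as a function of $r_0\ge0$, so there is at most one solution. If there is none, the left side is always less than 1, and we set $r_0=0$.

It had been expected, see [2,3], that the global minima of ${\rm Re}\,V$ are the configurations

$$\phi_q=\delta_{q,0}\sqrt\kappa\,r_0\,e^{i\theta},\qquad\theta\in[0,2\pi].\tag{5}$$

This is Lehmann's theorem [1, Theorem 1], and we know of no proof other than his. He orthogonalizes the vectors in the determinant against one of them, applies Hadamard's inequality and evaluates two families of scalar products. The outcome is a refinement of the bound

$${\rm Re}\,V(\phi)\ge V_{\rm BCS}(\|\phi\|).\tag{6}$$

He then finds the minima by asking when the correction terms vanish, assuming that $e_{\mathbf k}$ has no period.

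In Theorem 1 we find the minima without any of these steps. Bounding the logarithm by its tangent at the BCS solution reduces the determinant to a sum of squared matrix entries, and gives

$${\rm Re}\,V(\phi)\ge V_{\rm BCS}(r_0)+\sum_qw_q|\phi_q|^2\tag{7}$$

with explicit constants $w_q$. The BCS equation says that $w_0=0$. The other $w_q$ are positive because a finite set is not invariant under a nonzero translation.

Theorem 2 is the refined bound, so the two theorems together cover Theorem 1 of [1]. Here the simplification is smaller. The proof is still a volume estimate, and the distinguished row and the two scalar products are Lehmann's. It does, however, account for the boundary of $M$. In [1, (33), (38a)], sums over $p\in M$ are evaluated as if $p$ ran through all of $\Gamma$. Section III shows that the boundary also matters for the way the bound must be read.

The linear algebra we use is classical. The trace inequality (11) and the triangular form (17) underlie two standard proofs of Hadamard's inequality, see [4]. Squaring a one-particle operator and then using concavity is familiar from work of Kennedy and Lieb [5] and of Bach, Lieb and Solovej [6] on time independent fields.

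## II. Proof of Theorems

Let $\Delta_q=g\phi_q/\sqrt\kappa$ and $n=2|M|$. For a parameter $\rho\ge0$, put $E_k=(|a_k|^2+\lambda\rho^2)^{1/2}$. In the matrix in (1), multiply row $k$ of the upper half by $a_k/E_k$ and row $k$ of the lower half by $\bar a_k/E_k$. This gives the $n\times n$ matrix

$$B=\begin{bmatrix}a_k\delta_{k,p}/E_k& i\bar\Delta_{p-k}/E_k\\[2pt] i\Delta_{k-p}/E_k&\bar a_k\delta_{k,p}/E_k\end{bmatrix}_{k,p\in M}.\tag{8}$$

The determinant has been multiplied by $\prod_k|a_k|^2/E_k^2$, so

$${\rm Re}\,V(\phi)=V_{\rm BCS}(\rho)+\kappa\bigl(\|\phi\|^2-\rho^2\bigr)-\log|\det B|.\tag{9}$$

We take $\rho=r_0$ for Theorem 1 and $\rho=\|\phi\|$ for Theorem 2.

**Theorem 1:** *Let $E_k^2=|a_k|^2+\lambda r_0^2$ and*

$$w_q=1-\frac{\lambda}{2\kappa}\sum_{\substack{k,p\in M\\k-p=q}}\Bigl(\frac1{E_k^2}+\frac1{E_p^2}\Bigr).\tag{10}$$

*Then (7) holds for all $\phi$, and $w_q>w_0\ge0$ for $q\ne0$. The global minima of ${\rm Re}\,V$ are exactly the configurations (5). In particular, $r_0$ is the unique global minimum of $V_{\rm BCS}$ on $[0,\infty)$.*

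**Proof:** Summing $\log x\le x-1$ over the eigenvalues of $BB^*$ gives

$$\log|\det B|\le\tfrac12\bigl({\rm Tr}\,BB^*-n\bigr),\tag{11}$$

with equality only if $BB^*=Id$. The trace is the sum of the squared moduli of the entries in (8). Hence

$$\tfrac12\bigl({\rm Tr}\,BB^*-n\bigr)=\sum_q(1-w_q)|\phi_q|^2-\sum_{k\in M}\frac{\lambda r_0^2}{E_k^2}.\tag{12}$$

The last sum equals $\kappa r_0^2$, either by (4) or because $r_0=0$. Inserting (11) and (12) in (9) gives (7).

The definition of $r_0$ gives $w_0\ge0$. For $q\ne0$, the sum in (10) contains each term $E_k^{-2}$ at most twice, whereas for $q=0$ it contains each exactly twice. Moreover, a point $k\in M$ with smallest Euclidean product $k\cdot q$ has $k-q\notin M$, so at least one term is missing. Thus $w_q>w_0$.

It follows that ${\rm Re}\,V\ge V_{\rm BCS}(r_0)$, and by (3) the fields (5) attain this value. Conversely, at a global minimum we must have $\phi_q=0$ for all $q\neq0$, as well as equality in (11). The diagonal of $BB^*=Id$ then reads $|a_k|^2+|\Delta_0|^2=E_k^2$, that is, $|\phi_0|=\sqrt\kappa\,r_0$. ∎

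**Theorem 2:** *Let $E_k^2=|a_k|^2+\lambda\|\phi\|^2$ and*

$$X_{k,q}=\frac{\bigl|\frac\lambda\kappa\sum_p\phi_p\bar\phi_{p+q}\bigr|^2}{E_k^2E_{k-q}^2},\qquad Y_{k,q}=\frac{\frac\lambda\kappa|\phi_q|^2\,|a_k-a_{k-q}|^2}{E_k^2E_{k-q}^2}.\tag{13}$$

*Then*

$${\rm Re}\,V(\phi)\ge V_{\rm BCS}(\|\phi\|)-\min_{k\in M}\ \log\prod_{\substack{q\ne0\\k-q\in M}}(1-X_{k,q})^{\frac12}(1-Y_{k,q})^{\frac12}.\tag{14}$$

*All factors in the product lie in $[0,1]$. In particular, (6) holds.*

**Proof:** By (9), ${\rm Re}\,V(\phi)=V_{\rm BCS}(\|\phi\|)-\log|\det B|$. Let the column index $p$ in (8) run through all of $\Gamma$. The rows then become the unit vectors

$$b_{k\uparrow}=\frac1{E_k}\bigl(a_k\delta_{k,p},\ i\bar\Delta_{p-k}\bigr)_{p\in\Gamma},\qquad b_{k\downarrow}=\frac1{E_k}\bigl(i\Delta_{k-p},\ \bar a_k\delta_{k,p}\bigr)_{p\in\Gamma}\tag{15}$$

of $\ell^2(\Gamma)\oplus\ell^2(\Gamma)$. They satisfy $(b_{k\uparrow},b_{k\downarrow})=0$ and, for $q\ne0$,

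$$(b_{k-q\downarrow},b_{k\downarrow})=\frac{\sum_p\Delta_p\bar\Delta_{p+q}}{E_kE_{k-q}},\qquad(b_{k-q\uparrow},b_{k\downarrow})=\frac{i\bar\Delta_q\,(a_k-a_{k-q})}{E_kE_{k-q}}.\tag{16}$$

The squared moduli of these two numbers are $X_{k,q}$ and $Y_{k,q}$, which therefore lie in $[0,1]$.

Fix $k\in M$ and list the rows as $b_1,\dots,b_n$ with $b_1=b_{k\downarrow}$. In the $n$-dimensional space of vectors supported in $M$, choose unit vectors $u_n,\dots,u_1$ in turn, with $u_j$ orthogonal to $b_1,\dots,b_{j-1}$ and to $u_{j+1},\dots,u_n$. This is possible because each step imposes only $n-1$ linear conditions. The matrix with entries $(b_i,u_j)$ is triangular, and up to the order of its rows it is $B$ times a unitary matrix. So

$$|\det B|=\prod_{j=1}^n|(b_j,u_j)|.\tag{17}$$

The first factor is at most 1. For $j>1$ the pair $u_j,b_1$ is orthonormal, and Bessel's inequality gives $|(b_j,u_j)|^2\le1-|(b_j,b_1)|^2$. By (16), $|\det B|$ is at most the product in (14). Since $k$ was arbitrary, the theorem follows. ∎

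**Remark 1:** The constants $w_q$ come from the boundary of $M$, and we do not claim that they are bounded below uniformly in the cutoff. A bulk estimate follows from (17), since $b_1$ may be replaced in Bessel's inequality by any $b_i$ with $i<j$. Fix $q\ne0$ and list all rows $b_{k\uparrow}$ first. For the row $b_{k\downarrow}$ use $b_{k-q\uparrow}$ whenever $k-q\in M$, and bound the remaining factors by 1. Since $-\log(1-y)\ge y$,

$${\rm Re}\,V(\phi)\ge V_{\rm BCS}(\|\phi\|)+\frac12\sum_{k:\ k,\,k-q\in M}Y_{k,q}.\tag{18}$$

The last term is $\alpha_q|\phi_q|^2$, where $\alpha_q$ is the Taylor coefficient of [1, (42)] with $\|\phi\|$ in place of $r_0$.

**Remark 2:** The closed form of $V_{\rm BCS}$ given in [1] belongs to the limit $\nu\to\infty$ and needs a factor 2. Indeed, the product formula $\cosh(\beta x/2)=\prod_{k_0>0}(1+x^2/k_0^2)$ shows that the sum in (3) tends to

$$2\sum_{|e_{\mathbf k}|\le1}\log\frac{\cosh\bigl(\frac\beta2\sqrt{e_{\mathbf k}^2+\lambda\rho^2}\bigr)}{\cosh\bigl(\frac\beta2e_{\mathbf k}\bigr)}.$$

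## III. The Range of the Product in the Refined Bound

In [1, (26)] the product is labelled only by $q\ne0$. Its derivation in [1, (37)–(39)] produces the range $k-q\in M$, which is the one in (14). We show that the bound would be false with the product taken over all of $Q\setminus\{0\}$, even under the hypotheses of [1]. This section is not needed for the proofs above.

Take $d=1$, $L=2\pi$ and $\nu\ge\pi/\beta$. For an integer $m\ge1$, let

$$S=\{jm:\ |j|\le m\}\cup\{\pm(m^2-l):\ 0\le l\le m\}\subset\mathbb Z.$$

Put $e_{\mathbf k}=0$ on $S$ and $e_{\mathbf k}=2$ elsewhere. This function is even and has no period. Let $M$ be given by $|e_{\mathbf k}|\le1$ and $|k_0|\le\nu$.

We have $|S|\le4m+3$ and $S-S=\{-2m^2,\dots,2m^2\}$. Hence $|Q|/|M|\to\infty$ as $m\to\infty$. Also, $Q$ is a two-dimensional lattice box centred at 0, so $|Q\cap(Q-q)|\ge|Q|/4$ for every $q\in Q$.

Choose $\Delta_q=\tau\bigl(1+|Q|^{1/2}\delta_{q,0}\bigr)$ for $q\in Q$, with $\tau>0$. All eigenvalues of the matrix $(\Delta_{k-p})_{k,p\in M}$ are at least $\tau|Q|^{1/2}$. Furthermore,

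$$\lambda\|\phi\|^2\le4\tau^2|Q|,\qquad\sum_p\Delta_p\bar\Delta_{p+q}\ge\tfrac14\tau^2|Q|\quad(q\in Q).$$

Take $\rho=\|\phi\|$ in (8) and let $\tau\to\infty$. The diagonal blocks of $B$ tend to zero, and we obtain

$$\lim|\det B|\ge4^{-|M|},\qquad\lim X_{k,q}\ge\tfrac1{256},\qquad\lim Y_{k,q}=0.$$

The bound (14) with the product over all of $Q\setminus\{0\}$ would therefore imply

$$4^{-|M|}\le\left(\tfrac{255}{256}\right)^{(|Q|-1)/2},$$

which fails for large $m$.
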